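\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\ol}[1]{\overline{#1}}

\title{A sharp covering criterion for character varieties}
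\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H\to G$ be a covering of connected Lie groups. Lawton and Ramras proved that it induces coverings of character varieties when $G$ is compact or complex reductive and $\pi_1(G)$ is torsion-free. We decide exactly when this happens for every $G$ with linear radical, a class that contains all linear groups and all real semisimple groups: it happens if and only if $\pi_1(H)$ contains the torsion subgroup of $\pi_1(G)$.

As an application, we study the fundamental group of the identity component of a character variety. We show that the group predicted by a conjecture of Biswas, Lawton and Ramras is always a retract of it. We prove the conjecture for right-angled Artin groups and targets such as $\SU(m,n)$ and $\SL(n,\C)$, and we show that it is false in general.
\end{abstract}

\maketitle

\section{Introduction}

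Fix a finitely generated group $\Gamma$ and a connected Lie group $G$. We write $\fQ_\Gamma(G)$ for the orbit space of the conjugation action of $G$ on $\Hom(\Gamma,G)$. The \emph{character variety} $\fX_\Gamma(G)\subset\fQ_\Gamma(G)$ is the subspace of closed orbits. A covering homomorphism $p\colon H\to G$ of connected Lie groups induces a map $p_*\colon\fQ_\Gamma(H)\to\fQ_\Gamma(G)$, and this article asks when $p_*$ is again a covering.

Lawton and Ramras \cite{LR} proved that it is, provided that $G$ is compact or complex reductive and $\pi_1(G)$ is torsion-free. They asked whether this remains true for real reductive groups, or for general connected Lie groups, whose commutator subgroup $DG$ is simply connected \cite[\S3]{LR}. They also asked how far the hypothesis on torsion can be weakened \cite[\S4]{LR}.

Our main theorem gives a necessary and sufficient condition. Let $R$ be the solvable radical of $G$. We say that $G$ has \emph{linear radical} if the closure $\ol{DR}$ is simply connected. This is equivalent to $R$ having a faithful finite-dimensional representation (see \cite{CMPS}). It holds for every linear group and for every group with reductive Lie algebra, linear or not.

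\begin{alphatheorem}\label{A}
Let $p\colon H\to G$ be a covering homomorphism of connected Lie groups, where $G$ has linear radical. The following are equivalent.
\begin{enumerate}
\item The subgroup $\pi_1(H)\leqslant\pi_1(G)$ contains the torsion subgroup of $\pi_1(G)$.
\item No non-trivial element of $\ker(p)$ is a commutator $[x,y]$ with $x,y\in H$.
\item For every finitely generated group $\Gamma$, the map $p_*\colon\fQ_\Gamma(H)\to\fQ_\Gamma(G)$ and its restriction $\fX_\Gamma(H)\to\fX_\Gamma(G)$ are normal coverings onto open and closed subsets, with structure group $\Hom(\Gamma,\ker(p))$.
\item For some finitely generated group $\Gamma$ with first Betti number $b_1(\Gamma)>0$, the map $p_*$ is locally injective on $\fX_\Gamma(H)$.
\end{enumerate}
\end{alphatheorem}

The proof is in Section~\ref{moduli}. For real groups the criterion goes well beyond the case $\pi_1(DG)=1$ considered in the question above. It applies to every covering of $\mathrm{PSL}(2,\R)$, $\mathrm{PU}(n,1)$ or $\mathrm{Sp}(2n,\R)$, although these groups are perfect and have infinite fundamental group. When the criterion fails, $p_*$ is a finite quotient followed by a covering (Corollary~\ref{branched}).

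For an arbitrary connected Lie group we reduce the problem to $\Gamma=\Z$, and we give one necessary and one sufficient condition on $\pi_1(H)$ (Theorem~\ref{general}). Examples show that in this generality neither condition is exact. The first question of \cite{LR} has a positive answer whenever $DG$ is closed, and a negative answer in general.

Section~\ref{fund} turns to fundamental groups. A \emph{real reductive group} will mean the identity component of the real points of a reductive algebraic group over $\R$; this includes the connected compact and complex reductive groups. Let $K$ be a maximal compact subgroup of such a group $G$, and let $\fX^0_\Gamma(G)$ be the path component of the trivial representation. A group is \emph{exponent-canceling} of rank $r$ if it has a presentation on $r$ generators whose relators lie in the commutator subgroup of the free group. For finitely presented groups of this kind, Biswas, Lawton and Ramras \cite[Conjecture 2.7]{BLR} conjectured that
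\begin{equation}\label{conj}
\pi_1(\fX^0_\Gamma(G))\cong\pi_1(K/DK)^{b_1(\Gamma)}.
\end{equation}
Building on \cite{LR,BL}, they proved this for free and free Abelian groups, and for closed orientable surface groups when $G$ is compact or complex.

\begin{alphatheorem}\label{B}
Let $G$ be a real reductive group and let $\Gamma$ be finitely generated.
\begin{enumerate}
\item There is a split surjection $\pi_1(\fX^0_\Gamma(G))\to\pi_1(K/DK)^{b_1(\Gamma)}$.
\item It is an isomorphism if $\Gamma$ is a right-angled Artin group and each simple factor of the Lie algebra of $G$ is of the form $\mathfrak{su}(n)$, $\mathfrak{su}(m,n)$ or $\mathfrak{sl}(n,\C)$.
\item The conjecture is false in general. For $m,n\geqslant2$ the group
$$\Gamma=\langle x,y\mid [x^m,y],\,[x,y^n]\rangle$$
is exponent-canceling, and $\pi_1(\fX^0_\Gamma(\SU(2)))$ is free of rank $(m-1)(n-1)$.
\end{enumerate}
\end{alphatheorem}

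The argument of \cite{LR} detects $\pi_1(G)$ by a homomorphism from the universal cover $\wt G$ to a vector space. A small modification of it gives (1)$\Rightarrow$(3) in Theorem~\ref{A} for compact and complex reductive groups. For a group such as $\SL(2,\R)$ there is no such homomorphism, and we use a rotation number in its place. Rotation numbers on Lie groups go back to the cocycles of Guichardet--Wigner \cite{GW} and were developed by Burger--Iozzi--Wienhard \cite[\S7]{BIW}. The role of the linear radical in bounding such cocycles was found by Chatterji--Mislin--Pittet--Saloff-Coste \cite{CMPS}.

A special case of the covering property, with $\Gamma=\Z^2$, appears in Baues's work on flat affine tori \cite[Proposition A.7]{Baues}. For right-angled Artin groups, Bao--Chakraborty--Duncan--Larson--McBride \cite{RAAG} showed that the spaces of representations in $\U(n)$ and $\SU(n)$ are connected, by moving one generator at a time. Our proof of Theorem~\ref{B}(2) moves loops in the same way.

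\section{Universal covers and rotation numbers of Lie groups}\label{rot}

This section constructs the class functions used later. Its content is essentially known \cite{GW,BIW,CMPS}; we give proofs of the exact statements we need.

Let $G$ be a connected Lie group. We regard $\pi_1(G)$ as a discrete central subgroup of $\wt G$, and write $\Tor(G)$ for its torsion subgroup. A maximal compact subgroup $K$ is connected, and $K\hookrightarrow G$ is a homotopy equivalence. In the exact sequence
$$1\to\pi_1(DK)\to\pi_1(K)\to\pi_1(K/DK)\to1$$
the first group is finite and the last is free Abelian. Hence
\begin{equation}\label{tor}
\Tor(G)=\pi_1(DK)\quad\text{and}\quad\pi_1(G)/\Tor(G)=\pi_1(K/DK).
\end{equation}
We also recall that if $T$ is a maximal torus of a compact connected semisimple group, and $w$ is a Coxeter element of the Weyl group, then $1-w$ is invertible on the Lie algebra of $T$.

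\begin{lemma}\label{ss}
Let $S$ be a simply connected semisimple Lie group with center $Z(S)$. There is a continuous class function $\tau\colon S\to\R^m$, for some $m\geqslant0$, such that $\tau(zg)=\tau(z)+\tau(g)$ for all $z\in Z(S)$ and $g\in S$, and such that the homomorphism $\tau|_{Z(S)}$ has finite kernel and image $\Z^m$.
\end{lemma}

\begin{proof}
Let $S=\hat KAN$ be an Iwasawa decomposition \cite[Chapter VI]{Knapp}. The group $\hat K$ is simply connected and contains $Z(S)$, and $\hat K/Z(S)$ is compact. So $\hat K=\R^m\times C$ with $C$ compact. The projection $\chi\colon\hat K\to\R^m$ is proper. It therefore maps $Z(S)$ onto a lattice, with finite kernel, and we choose coordinates so that this lattice is $\Z^m$.

Define $f\colon S\to\R^m$ by $f(kan)=\chi(k)$. Then $f$ is continuous and $f(zg)=\chi(z)+f(g)$ for $z\in Z(S)$. Consequently
$$c(g,h)=f(gh)-f(g)-f(h)$$
descends to a continuous function on $\Ad(S)\times\Ad(S)$. We claim that $c$ is bounded.

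The group $\Ad(S)$ is the identity component of the automorphism group of the Lie algebra, so it is semi-algebraic. In a suitable basis $\Ad(\hat K)$ is orthogonal and $\Ad(AN)$ is upper triangular with positive diagonal \cite[Lemma 6.45]{Knapp}. The Iwasawa projection $\Ad(S)\to\Ad(\hat K)$ is thus given by the Gram--Schmidt process, and is semi-algebraic. For each coordinate $\chi_j$, the function $e^{2\pi i\chi_j}$ is a character of the compact matrix group $\Ad(\hat K)$, hence a polynomial in the matrix entries. It follows that
$$e^{2\pi ic_j}\colon\Ad(S)\times\Ad(S)\to S^1$$
is semi-algebraic. The preimages of the upper and lower closed half circles are then semi-algebraic, so they have finitely many connected components. On each component, $c_j$ takes values in an interval of length $1/2$. This proves the claim; say $|c|\leqslant D$.

We now have $|f(g^{kl})-kf(g^l)|\leqslant kD$ for $k,l\geqslant1$, and therefore
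$$\left|\frac{f(g^k)}{k}-\frac{f(g^l)}{l}\right|\leqslant\frac Dk+\frac Dl.$$
So $f(g^k)/k$ converges uniformly to a continuous function $\tau(g)$. The bound
$$|f(hg^kh^{-1})-f(g^k)|\leqslant|f(h)|+|f(h^{-1})|+2D$$
shows that $\tau$ is a class function. Finally $\tau(1)=0$ and $\tau(zg)=\chi(z)+\tau(g)$ for $z\in Z(S)$.
\end{proof}

For any connected Lie group $G$ with radical $R$, put
$$\Delta(G)=\{\lambda\in\pi_1(G):\text{the image of $\lambda$ in $\pi_1(G/\ol{DR})$ has finite order}\}.$$
Then $\Tor(G)\leqslant\Delta(G)$. If $G$ has linear radical, then $\pi_1(G)\to\pi_1(G/\ol{DR})$ is an isomorphism, and so $\Delta(G)=\Tor(G)$.

\begin{proposition}\label{tau}
Let $G$ be a connected Lie group. There are a finite-dimensional real vector space $V$ and a continuous class function $\tau\colon\wt G\to V$ such that
$$\tau(\lambda g)=\tau(\lambda)+\tau(g)\qquad(\lambda\in\pi_1(G),\ g\in\wt G),$$
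and such that the homomorphism $\tau|_{\pi_1(G)}$ has kernel $\Delta(G)$ and discrete image.
\end{proposition}

\begin{proof}
The radical $A=R/\ol{DR}$ of $G_1=G/\ol{DR}$ is Abelian. Let $\mathfrak a\rtimes\mathfrak s$ be a Levi decomposition of the Lie algebra of $G_1$. By complete reducibility, $\mathfrak a=\mathfrak a^{\mathfrak s}\oplus[\mathfrak s,\mathfrak a]$.

The kernel of $\exp\colon\mathfrak a\to A$ is discrete and invariant under the connected group $G_1$. It is therefore fixed pointwise, and lies in $\mathfrak a^{\mathfrak s}$. Hence $B=\exp[\mathfrak s,\mathfrak a]$ is a closed normal vector subgroup of $G_1$. The quotient $G_2=G_1/B$ satisfies $\pi_1(G_2)=\pi_1(G_1)$, and $\wt{G_2}=\R^k\times S$ with $S$ simply connected and semisimple.

Take the product of the identity of $\R^k$ with the function from Lemma~\ref{ss}. This is a continuous class function $\wt{G_2}\to V=\R^k\times\R^m$, additive under multiplication by central elements. Its restriction to the center $\R^k\times Z(S)$ is a proper homomorphism. So its restriction to the discrete subgroup $\pi_1(G_2)$ has discrete image and finite kernel, and this kernel must be $\Tor(G_2)$. Let $\tau$ be the composite with $\wt G\to\wt{G_2}$, which maps $\pi_1(G)$ into $\pi_1(G_2)$.
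\end{proof}

\section{Coverings of moduli spaces}\label{moduli}

Throughout this section, $p\colon H\to G$ is a covering homomorphism of connected Lie groups, and $Z=\ker(p)=\pi_1(G)/\pi_1(H)$. This group is central in $H$. So the countable group $\Hom(\Gamma,Z)$ acts by pointwise multiplication on $\Hom(\Gamma,H)$ and on $\fQ_\Gamma(H)$.

As in \cite{LR}, an action is \emph{properly discontinuous} if each point has a neighborhood disjoint from all its translates by non-identity elements. A \emph{normal covering} with a given structure group is the quotient map of such an action. No separation axiom is assumed. We call $p$ \emph{admissible} if $Z$ acts properly discontinuously on the space $\fQ_\Z(H)$ of conjugacy classes of $H$.

\begin{theorem}\label{general}
Let $p\colon H\to G$ be any covering homomorphism of connected Lie groups.
\begin{enumerate}
\item[(a)] If $p$ is admissible, then statement {\rm(3)} of Theorem~\ref{A} holds.
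\item[(b)] If $p_*\colon\fQ_\Gamma(H)\to\fQ_\Gamma(G)$ is a covering of its image for one group $\Gamma$ with $b_1(\Gamma)>0$, then $p$ is admissible.
\item[(c)] If $\Delta(G)\leqslant\pi_1(H)$, then $p$ is admissible.
\item[(d)] If $\Tor(G)\not\leqslant\pi_1(H)$, then some non-trivial element of $Z$ is a commutator in $H$. Moreover, $p_*$ fails to be locally injective on $\fX_\Gamma(H)$ for every $\Gamma$ with $b_1(\Gamma)>0$.
\end{enumerate}
\end{theorem}

We prepare for the proof with three lemmas. The first is due to Goldman \cite[Lemma 2.2]{Goldman} when $\Hom(\Gamma,G)$ is locally path connected. We need it for all finitely generated $\Gamma$ and possibly non-algebraic $G$.

\begin{lemma}\label{goldman}
The map $\Hom(\Gamma,H)\to\Hom(\Gamma,G)$ is a normal covering onto an open and closed subset, with structure group $\Hom(\Gamma,Z)$.
\end{lemma}

\begin{proof}
Write $\Gamma=F_r/N$ with $F_r$ free of rank $r$. Let $Y\subset H^r$ be the preimage of $\Hom(\Gamma,G)\subset G^r$, so that $Y\to\Hom(\Gamma,G)$ is a normal covering with group $Z^r$. Evaluating words gives a map
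$$o\colon Y\to Z^N,\qquad o(y)=(u(y))_{u\in N}.$$
We claim that $o$ is locally constant.

Fix $y_0\in Y$, a compact analytic coordinate cube $Q\subset H^r$ centered at $y_0$, and a real analytic embedding $e$ of $H$ in a Euclidean space \cite{Grauert}. The functions
$$y\mapsto|e(u(y))-e(u(y_0))|^2,\qquad u\in N,$$
are analytic on $H^r$. The ring of germs of real analytic functions along a compact cube is Noetherian \cite{Frisch}. So finitely many of these functions have the same common zeros in $Q$ as the whole family. Each one is locally constant on $Y$, because $Z$ is discrete. Hence $o=o(y_0)$ on a neighborhood of $y_0$ in $Y$, as claimed.

Since $o(zy)=o(z)o(y)$ for $z\in Z^r$, the set $\Hom(\Gamma,H)=o^{-1}(1)$ has $Z^r$-saturation $o^{-1}(o(Z^r))$. Both sets are open and closed in $Y$. Thus $\Hom(\Gamma,H)\to\Hom(\Gamma,G)$ is an open map with closed image. Its non-empty fibers are the orbits of $\Hom(\Gamma,Z)\leqslant Z^r$, which acts properly discontinuously.
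\end{proof}

The next lemma follows the argument in \cite[\S3]{LR}.

\begin{lemma}\label{quotient}
The map $p_*$ identifies $\fQ_\Gamma(H)/\Hom(\Gamma,Z)$ with an open and closed subset of $\fQ_\Gamma(G)$.
\end{lemma}

\begin{proof}
Since $p$ is onto, the image of $\Hom(\Gamma,H)$ is $G$-invariant, and so the image of $p_*$ is open and closed. The composite $\Hom(\Gamma,H)\to\Hom(\Gamma,G)\to\fQ_\Gamma(G)$ is open, so $p_*$ is open. If $p\circ\rho$ and $p\circ\psi$ are conjugate by $p(h)$, then $\rho$ and $h\psi h^{-1}$ differ by a homomorphism $\Gamma\to Z$. So the fibers of $p_*$ are the orbits.
\end{proof}

\begin{lemma}\label{closed}
If $\Hom(\Gamma,Z)$ is finite, or acts properly discontinuously on $\fQ_\Gamma(H)$, then $\fX_\Gamma(H)=p_*^{-1}(\fX_\Gamma(G))$.
\end{lemma}

\begin{proof}
Put $A=\Hom(\Gamma,Z)$ and let $x\in\fQ_\Gamma(H)$. By Lemma~\ref{quotient}, the point $p_*(x)$ is closed if and only if the set $Ax$ is closed. If $x$ is closed, then under either hypothesis $Ax$ is a locally finite union of closed points, so it is closed.

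Conversely, suppose $Ax$ is closed. Its preimage $E\subset\Hom(\Gamma,H)$ is locally compact, and is a countable union of compact sets, each inside one $H$-orbit. By Baire's theorem, some $H$-orbit has an interior point in $E$. The group $A\times H$ acts transitively on $E$ and permutes the $H$-orbits. So every $H$-orbit in $E$ is open in $E$, and therefore also closed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
(a) Let $\gamma_1,\dots,\gamma_r$ generate $\Gamma$, and let $\rho\in\Hom(\Gamma,H)$. Choose conjugation-invariant open sets $U_i\ni\rho(\gamma_i)$ with $zU_i\cap U_i=\emptyset$ for all $z\in Z\setminus\{1\}$. The set
$$\{\psi:\psi(\gamma_i)\in U_i\text{ for all }i\}$$
is an invariant open neighborhood of $\rho$. It meets its translate by $\phi\in\Hom(\Gamma,Z)$ only if every $\phi(\gamma_i)$ is trivial. So $\Hom(\Gamma,Z)$ acts properly discontinuously on $\fQ_\Gamma(H)$, and Lemmas~\ref{quotient} and~\ref{closed} give the result.

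For (b) and (d), fix a surjection $a\colon\Gamma\to\Z$. Let $j\colon H\to\fQ_\Gamma(H)$ send $h$ to the class of $\gamma\mapsto h^{a(\gamma)}$. This map is continuous, and $j(h)=j(h')$ exactly when $h$ and $h'$ are conjugate. The point $j(h)$ is closed if the conjugacy class of $h$ is closed. Also $p_*j(zh)=p_*j(h)$ for $z\in Z$.

(b) For $z\in Z$, the maps $h\mapsto j(h)$ and $h\mapsto j(zh)$ are lifts of the same map through the covering $p_*$. If they agree at one point, they agree on all of the connected space $H$. In that case $z$ is conjugate to $1$, so $z=1$.

Now given $h\in H$, choose an open set $W\ni j(h)$ on which $p_*$ is injective. Then $U=j^{-1}(W)$ is an invariant open neighborhood of $h$. If $u$ and $zu$ both lie in $U$, then $j(u)=j(zu)$, which forces $z=1$.

(c) The function $\tau$ of Proposition~\ref{tau} descends to a continuous class function
$$\tau_H\colon H\to V/\tau(\pi_1(H))$$
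with $\tau_H(zh)=\tau_H(z)+\tau_H(h)$ for $z\in Z$. Since $\pi_1(H)$ contains the kernel of $\tau|_{\pi_1(G)}$, the function $\tau_H$ maps $Z$ isomorphically onto $\tau(\pi_1(G))/\tau(\pi_1(H))$. This is a discrete subgroup of the Abelian Lie group $V/\tau(\pi_1(H))$. The preimage of a small neighborhood of $\tau_H(h)$ is therefore an invariant neighborhood of $h$ that is disjoint from its non-trivial translates.

(d) The identity component $C$ of $p^{-1}(DK)$ is compact and semisimple. By \eqref{tor}, some loop in $DK$ does not lift to a loop in $H$. Its lift ends at an element $z\in Z\cap C$ with $z\neq1$. Being central in $C$, this element has finite order $d>1$ and lies in a maximal torus $T$ of $C$.

We use the standard proof of Got\^o's commutator theorem. For a Coxeter element $w$, the endomorphism $t\mapsto w(t)t^{-1}$ of $T$ is surjective with finite kernel. So $z=w(t)t^{-1}$ for some $t\in T$ of finite order. Hence $z$ is a commutator, and $j(zt)=j(t)$.

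Choose $t_k\to t$ in $T$ with each $t_k$ of finite order prime to $d$. The elements $t_k$ and $zt_k$ have different orders, so $j(t_k)\neq j(zt_k)$. These two points have the same image under $p_*$, and both converge to $j(t)$.

It remains to see that all these points lie in $\fX_\Gamma(H)$. By Weil's theorem \cite{Weil}, a representation whose first cohomology with adjoint coefficients vanishes has an open orbit. This applies to all representations of $\Z/n\Z$. So every conjugacy class in the closed set $\{h\in H:h^n=1\}$ is relatively open, and hence closed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Here $\Delta(G)=\Tor(G)$. So (1) implies that $p$ is admissible, by Theorem~\ref{general}(c), and (3) follows from Theorem~\ref{general}(a). Admissibility also gives (2), because $z=xyx^{-1}y^{-1}$ says that $zy$ is conjugate to $y$. Clearly (3) implies (4). By Theorem~\ref{general}(d), each of (2) and (4) implies (1).
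\end{proof}

The following corollary describes $p_*$ when the criterion fails.

\begin{corollary}\label{branched}
Suppose $G$ has linear radical, and let $F$ be the finite image of $\Tor(G)$ in $Z$. Then in the factorization
$$\fX_\Gamma(H)\longrightarrow\fX_\Gamma(H/F)\longrightarrow\fX_\Gamma(G)$$
both maps have open and closed image. Onto these images, the first is the quotient by the finite group $\Hom(\Gamma,F)$, and the second is a normal covering with structure group $\Hom(\Gamma,Z/F)$. The same holds with $\fQ$ in place of $\fX$.
\end{corollary}

\begin{proof}
Apply Lemmas~\ref{quotient} and~\ref{closed} to $H\to H/F$, and Theorem~\ref{A} to $H/F\to G$.
\end{proof}

Next we answer the question in \cite[\S3]{LR}. The commutator subgroup of a real reductive group is always closed.

\begin{corollary}\label{answer}
Let $G$ be a connected Lie group such that $DG$ is closed and simply connected. Then every covering $H\to G$ satisfies statement {\rm(3)} of Theorem~\ref{A}. In particular, the maps in that statement induce isomorphisms on $\pi_k$ for $k\geqslant2$.
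\end{corollary}

\begin{proof}
The group $\ol{DR}$ is closed and normal in $DG$. Since $\pi_2$ of a Lie group vanishes, $\pi_1(\ol{DR})$ injects into $\pi_1(DG)=1$. So $G$ has linear radical. Since $DK\leqslant DG$, equation \eqref{tor} gives $\Tor(G)=1$.
\end{proof}

\begin{example}
For $m,n\geqslant1$ we have $\pi_1(\SU(m,n))\cong\Z$ and $\pi_1(\mathrm{PU}(m,n))\cong\Z^2/\Z(m,n)$. So if $b_1(\Gamma)>0$, the map $\fX_\Gamma(\SU(m,n))\to\fX_\Gamma(\mathrm{PU}(m,n))$ is a covering of its image if and only if $\gcd(m,n)=1$. In particular $\SL(2,\R)\to\mathrm{PSL}(2,\R)$ induces a covering, while $\SU(2)\to\mathrm{SO}(3)$ does not.
\end{example}

We close the section by showing that Theorem~\ref{A} needs a hypothesis on the radical.

\begin{example}\label{nil}
Let $\mathfrak n$ be a two-step nilpotent Lie algebra with a norm. Let $\wt G$ be $\mathfrak n$ with the product $x+y+\frac12[x,y]$, and let $G=\wt G/\Pi$ for a discrete central subgroup $\Pi$. Conjugation by $x$ sends $y$ to $y+[x,y]$, and the set of commutators is $B=\{[x,y]:x,y\in\mathfrak n\}$. We claim that $\wt G\to G$ is admissible if and only if
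$$\delta=\mathrm{dist}(\Pi\setminus\{0\},B)>0.$$

Suppose $\delta>0$. If $y,y'$ lie in an open ball of radius $\delta/2$ and $y+[x,y]=y'+z$ with $z\in\Pi$, then $|z-[x,y]|<\delta$, so $z=0$. This gives admissibility. Conversely, suppose $z_k-[x_k,y_k]\to0$ with $z_k\in\Pi\setminus\{0\}$. Rescaling $x_k$ and $y_k$ inversely, we may assume $y_k\to0$. Then $y_k'=y_k+[x_k,y_k]-z_k\to0$, and $y_k$ is conjugate to $y'_k+z_k$. So admissibility fails at the identity.

(i) Let $\mathfrak n$ have basis $e_1,\dots,e_4$, with $[e_1,e_2]=e_3$ and with $e_3,e_4$ central. Let $\Pi=\Z e_4+\Z(e_3+\sqrt2e_4)$. Then $B=\R e_3$ meets $\Pi$ only in $0$, but $\delta=0$. The group $DG$ is an injectively immersed line, so it is simply connected, and statements (1) and (2) of Theorem~\ref{A} hold. Yet by Theorem~\ref{general}(b), the map $\fQ_\Gamma(\wt G)\to\fQ_\Gamma(G)$ is not a covering of its image for any $\Gamma$ with $b_1(\Gamma)>0$. So ``closed'' cannot be dropped from Corollary~\ref{answer}.

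(ii) Let $\mathfrak n=\R^4\oplus\Lambda^2\R^4$ be free two-step nilpotent, and let $\Pi=\Z\omega$ with $0\neq\omega\in\Lambda^2\R^4$. Here $B$ is the closed cone $\{\eta\in\Lambda^2\R^4:\eta\wedge\eta=0\}$. So $\wt G\to G$ is admissible for $\omega=e_1\wedge e_2+e_3\wedge e_4$, but not for $\omega=e_1\wedge e_2$. In both cases $\Tor(G)$ is trivial and $\Delta(G)=\pi_1(G)\cong\Z$. So in general these groups do not decide admissibility.
\end{example}

\section{Fundamental groups of moduli spaces}\label{fund}

In this section $G$ is a real reductive group with maximal compact subgroup $K$. Fundamental groups are based at the trivial representation, and $\Hom^0$ denotes its path component.

\subsection{A split surjection}

We use the following results of Richardson and Slodowy \cite{RS}. The closure of each orbit in $\Hom(\Gamma,G)$ contains exactly one closed orbit, which defines a map
$$q\colon\Hom(\Gamma,G)\to\fX_\Gamma(G).$$
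There is a closed $K$-invariant set $M\subset\Hom(\Gamma,G)$, consisting of points with closed orbits, such that $M/K\to\fX_\Gamma(G)$ is a homeomorphism when the target has the quotient topology from $q$. The topology inherited from $\fQ_\Gamma(G)$ is at least as fine as that one, and the bijection $M/K\to\fX_\Gamma(G)$ is continuous for it. So the two topologies agree.

The next lemma is the path-lifting argument of \cite[\S4]{LR} and \cite[Lemma 2.1]{BLR}.

\begin{lemma}\label{lift}
The map $q_*\colon\pi_1(\Hom^0(\Gamma,G))\to\pi_1(\fX^0_\Gamma(G))$ is surjective.
\end{lemma}

\begin{proof}
Every path in $M/K$ lifts to $M$ \cite[Theorem II.6.2]{Bredon}. The orbit of the trivial representation is a single point, so a based loop lifts to a based loop.
\end{proof}

The function $\tau$ of Proposition~\ref{tau} descends to a continuous class function
$$\theta\colon G\to\mathbb T=V/\tau(\pi_1(G)).$$
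On fundamental groups, $\theta$ induces the quotient map $\pi_1(G)\to\pi_1(G)/\Tor(G)=\pi_1(K/DK)$. Put $b=b_1(\Gamma)$. Choose a surjection $a\colon\Gamma\to\Z^b$ and elements $\gamma_1,\dots,\gamma_b$ mapping to the standard basis, and define
$$\Theta\colon\fX_\Gamma(G)\to\mathbb T^b,\qquad\Theta[\rho]=\big(\theta(\rho(\gamma_i))\big)_i.$$
Since $\mathbb T$ is Hausdorff, $\theta$ is constant on closures of conjugacy classes. So the same formula gives $\Theta(q(\rho))$ for every $\rho\in\Hom(\Gamma,G)$.

\begin{theorem}\label{split}
The homomorphism $\Theta_*\colon\pi_1(\fX^0_\Gamma(G))\to\pi_1(K/DK)^b$ is a split surjection. If the Abelianization of $\Gamma$ is torsion-free, then the kernel of $\Theta_*$ is the image of $\pi_1(\Hom^0(\Gamma,\wt G))$.
\end{theorem}

\begin{proof}
Let $T$ be a maximal torus of $K$, so that $T'=T\cap DK$ is a maximal torus of $DK$. Composition with $a$ gives a map $\iota\colon T^b=\Hom(\Z^b,T)\to\Hom^0(\Gamma,G)$. The composite $\Theta_*q_*\iota_*$ is the natural map
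$$\pi_1(T)^b\to\pi_1(K/DK)^b.$$
Because $T/T'=K/DK$, this map is surjective with kernel $\pi_1(T')^b$. To obtain a splitting, it is enough to show that $q_*\iota_*$ kills $\pi_1(T')^b$.

View $\lambda\in\pi_1(T')$ as an element of the Lie algebra of $T'$. Write $\lambda=\xi-w\xi$, with $w$ a Coxeter element. The paths $\alpha(s)=\exp(s\xi)$ and $w\alpha$, for $0\leqslant s\leqslant1$, have the same endpoints, and $\alpha$ followed by the reverse of $w\alpha$ represents $\lambda$. Place this loop in one factor of $T^b$. Since $w$ acts by conjugation, its image under $q\iota$ is a path followed by its own reverse. So that image is null-homotopic, as required.

Now suppose the Abelianization of $\Gamma$ is $\Z^b$. By Lemma~\ref{goldman}, the covering of $\Hom^0(\Gamma,G)$ induced by $\wt G\to G$ has structure group $\pi_1(G)^b$. Its monodromy
$$\mu\colon\pi_1(\Hom^0(\Gamma,G))\to\pi_1(G)^b$$
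is induced by evaluation at the $\gamma_i$, and $\ker(\mu)=\pi_1(\Hom^0(\Gamma,\wt G))$. Thus $\Theta_*q_*$ vanishes on $\ker(\mu)$.

The map $\mu\iota_*$ is surjective, because $\pi_1(T)\to\pi_1(K)$ is. So by Lemma~\ref{lift}, every element of $\pi_1(\fX^0_\Gamma(G))$ has the form $q_*(u)\cdot q_*\iota_*(\lambda)$ with $u\in\ker(\mu)$ and $\lambda\in\pi_1(T)^b$. If this element lies in $\ker(\Theta_*)$, then $\lambda\in\pi_1(T')^b$, and the second factor is trivial.
\end{proof}

This proves Theorem~\ref{B}(1). For compact or complex $G$, the surjection can also be obtained from the homomorphism $G\to G/DG$, as in \cite{BLR}. For real $G$ that homomorphism may be trivial. For example, if $\Gamma$ is the fundamental group of a closed orientable surface of genus $g$, the theorem shows that $\Z^{2g}$ is a retract of $\pi_1(\fX^0_\Gamma(\mathrm{Sp}(2n,\R)))$.

\subsection{Right-angled Artin groups}

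Let $L$ be a finite simple graph with $r$ vertices. The right-angled Artin group $A_L$ has one generator for each vertex, subject to the relations that adjacent generators commute. For complete graphs, the $\pi_1$ statement below is a case of results of G\'omez--Pettet--Souto \cite{GPS} and Pettet--Souto \cite{PS}.

\begin{proposition}\label{raag}
Let $\cG$ be $\GL(n,\C)$, $\U(n)$ or $\U(m,n)$. Then $X_L=\Hom(A_L,\cG)$ is path connected, and the inclusion $X_L\subset\cG^r$ induces an isomorphism on $\pi_1$.
\end{proposition}

\begin{proof}
Let $\ell$ be a holomorphic branch of the logarithm on the complement of a ray from $0$. It defines a matrix $\ell(g)$ for each $g$ in the open subset of $\cG$ consisting of elements with no eigenvalue on that ray. The matrix $\ell(g)$ depends continuously on $g$, is a polynomial in $g$, and satisfies $\exp\ell(g)=g$.

In the unitary cases, let $*$ denote the adjoint for the Hermitian form. Since $g^*=g^{-1}$ and $\ol{\ell(1/\bar\zeta)}=-\ell(\zeta)$, we have $\ell(g)^*=-\ell(g)$. So in all cases $s\mapsto\exp(s\,\ell(g))$ is a path in $\cG$ from $1$ to $g$. Its points commute with every matrix that commutes with $g$.

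Given $y=(y_v)_v\in X_L$, choose a branch $\ell_v$ defined at each $y_v$. Then
\begin{equation}\label{contract}
\beta_y(s)=\big(\exp(s\,\ell_v(y_v))\big)_v,\qquad0\leqslant s\leqslant1,
\end{equation}
is a path in $X_L$ from the trivial representation to $y$. So $X_L$ is path connected.

We next show, by induction on $r$, that $\pi_1(X_L)$ is generated by the images of the $r$ coordinate inclusions $\cG\to X_L$. Fix a vertex $v$ and put $X'=X_{L\setminus v}$. Write points of $X_L$ as pairs $(y,g)$ with $y\in X'$ and $g\in\cG$, and identify $X'$ with $X'\times\{1\}$.

Let $(y(t),g(t))$ be a based loop in $X_L$. Choose $0=t_0<\dots<t_k=1$ and branches $\ell_i$ such that $\ell_i(g(t))$ is defined for all $t\in[t_{i-1},t_i]$. The formula
$$F_i(s,t)=\big(y(t),\exp(s\,\ell_i(g(t)))\big)$$
defines a map $[0,1]\times[t_{i-1},t_i]\to X_L$. Its side $s=1$ is the $i$th piece of the loop, and its side $s=0$ lies in $X'$. Replace each piece by the other three sides of its square. The loop is then homotopic to a concatenation of paths in $X'$ and loops of the form
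$$u\mapsto(y,\alpha(u)),$$
where $y=y(t_i)$ is constant and $\alpha$ is a loop in $\cG$ based at $1$.

For such a loop, every $\alpha(u)$ commutes with $y_{v'}$ whenever $v'$ is adjacent to $v$. Let $\beta_y$ be the path \eqref{contract} in $X'$. Then $(s,u)\mapsto(\beta_y(s),\alpha(u))$ takes values in $X_L$. So $(y,\alpha)$ is homotopic, relative to its endpoints, to the concatenation of the reverse of $\beta_y$, the loop $(1,\alpha)$, and $\beta_y$. The original loop is therefore a product of based loops in $X'$ and based loops in the $v$th copy of $\cG$. This completes the induction.

Finally, let $T$ be a maximal torus of a maximal compact subgroup of $\cG$. Then $T^r\subset X_L$, and $\pi_1(T)\to\pi_1(\cG)$ is onto. By the above, $\pi_1(X_L)$ is a quotient of $\pi_1(T^r)$, so it is Abelian. The coordinate inclusions thus define a surjective homomorphism $\pi_1(\cG)^r\to\pi_1(X_L)$. Its composite with $\pi_1(X_L)\to\pi_1(\cG^r)$ is the identity, so both maps are isomorphisms.
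\end{proof}

\begin{theorem}\label{raagthm}
Suppose each simple factor of the Lie algebra of $G$ is of the form $\mathfrak{su}(n)$, $\mathfrak{su}(m,n)$ or $\mathfrak{sl}(n,\C)$. Then $\Hom(A_L,\wt G)$ is path connected and simply connected, and
$$\pi_1(\Hom^0(A_L,G))\cong\pi_1(G)^r,\qquad\pi_1(\fX^0_{A_L}(G))\cong\pi_1(K/DK)^r.$$
If moreover $\pi_1(G)$ is torsion-free, then $\fX_{A_L}(G)$ is path connected, and $\fX_{A_L}(\wt G)\to\fX_{A_L}(G)$ is its universal covering.
\end{theorem}

\begin{proof}
Let $\cG$ be as in Proposition~\ref{raag}. By that result and Lemma~\ref{goldman}, the map $\Hom(A_L,\wt\cG)\to X_L$ is a surjective normal covering with group $\pi_1(\cG)^r$, and its monodromy is an isomorphism. So $\Hom(A_L,\wt\cG)$ is path connected and simply connected.

Now $\wt\cG$ is the product of a vector group with the simply connected group $S$ whose Lie algebra is $\mathfrak{sl}(n,\C)$, $\mathfrak{su}(n)$ or $\mathfrak{su}(m,n)$. Since $\Hom(A_L,-)$ preserves products, $\Hom(A_L,S)$ is path connected and simply connected. The group $\wt G$ is a product of a vector group and such groups $S$, so the same holds for $\Hom(A_L,\wt G)$. The two isomorphisms now follow from Lemma~\ref{goldman} and Theorem~\ref{split}.

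Suppose $\pi_1(G)$ is torsion-free. By Theorem~\ref{A}(2), lifts to $\wt G$ of commuting elements of $G$ commute. So every representation $A_L\to G$ lifts to $\wt G$. It follows that $\Hom(A_L,G)$ is path connected, and so is its image $\fX_{A_L}(G)$ under $q$. By Theorem~\ref{A}(3) and Lemma~\ref{closed}, the map $\fX_{A_L}(\wt G)\to\fX_{A_L}(G)$ is a surjective normal covering with group $\pi_1(G)^r$.

Take $\gamma_1,\dots,\gamma_r$ to be the standard generators. Applying $\tau$ to their images gives an equivariant map $\fX_{A_L}(\wt G)\to V^r$ lying over $\Theta$. The monodromy of the covering is therefore $\Theta_*$, which is an isomorphism. Hence the covering is universal.
\end{proof}

This proves Theorem~\ref{B}(2).

\subsection{A counterexample}

The kernel in Theorem~\ref{split} can be large, even for exponent-canceling groups of rank two. The computation is modeled on Klassen's description of the $\SU(2)$ representations of torus knot groups \cite{Klassen}.

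\begin{proof}[Proof of Theorem~\ref{B}(3)]
Let $\Gamma=\langle x,y\mid[x^m,y],[x,y^n]\rangle$, and identify $\SU(2)$ with the unit quaternions. The classes of commuting pairs form the subspace $\fX_{\Z^2}(\SU(2))=(S^1\times S^1)/\pm1\cong S^2$ of $\fX_\Gamma(\SU(2))$.

Suppose that the images $X,Y$ of $x,y$ do not commute. Then $X^m$ and $Y^n$ centralize a non-Abelian subgroup, so they equal $\pm1$. Hence
$$X=\cos\frac{j\pi}m+u\sin\frac{j\pi}m,\qquad Y=\cos\frac{k\pi}n+v\sin\frac{k\pi}n,$$
where $0<j<m$, $0<k<n$, and $u,v$ are unit imaginary quaternions. Conversely, every pair of this form satisfies the relations.

For fixed $(j,k)$, such pairs are classified up to conjugacy by the angle between $u$ and $v$, which ranges over $[0,\pi]$. The pair commutes exactly at the two endpoints. So the compact Hausdorff space $\fX_\Gamma(\SU(2))$ is the union of a $2$-sphere and $(m-1)(n-1)$ disjoint arcs, each meeting the sphere in precisely its endpoints. It is path connected, and its fundamental group is free of rank $(m-1)(n-1)$. The right-hand side of \eqref{conj} is trivial for $\SU(2)$.
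\end{proof}

Two natural cases of \eqref{conj} are not settled by these results. By Theorem~\ref{split}, each asks whether the image of $\pi_1(\Hom^0(\Gamma,\wt G))$ in $\pi_1(\fX^0_\Gamma(G))$ is trivial.

\begin{question}
Does \eqref{conj} hold for all right-angled Artin groups and all real reductive groups? The logarithms used in Proposition~\ref{raag} are not available in general: an involution may be isolated in the center of its centralizer.
\end{question}

\begin{question}
Does \eqref{conj} hold for closed orientable surface groups and all real reductive groups?
\end{question}

\end{document}
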